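\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\sH}{\mathsf H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[The massless electron limit on long time intervals]{The massless electron limit of the Vlasov--Poisson--Landau system on long time intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flynn and Guo justified the massless electron limit of the two-species Vlasov--Poisson--Landau system for a short time. We prove that the limit holds on every interval on which the limiting solution is regular, for electron data with only polynomial decay. If $\eps^2$ is the mass ratio and the ion datum has one more derivative, the ion error is $O(\eps)$ even in the presence of an initial layer. This order is optimal. Near Maxwellians with two arbitrary temperatures, we construct global solutions uniformly in $\eps$. We show that the temperatures relax on the time scale $1/\eps$ by the Landau--Spitzer law, with an error $O(\eps)$ for all time.
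\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a plasma, a collision with an ion deflects an electron but hardly changes its energy. This produces three time scales. Let $\eps^2$ be the ratio of the electron mass to the ion mass, and measure time in units of the ion motion. The electrons thermalize in a time $\eps$. The ions then evolve in a time $1$, as if they did not collide with electrons. The two temperatures equalize only in a time $1/\eps$, at a rate computed by Landau and Spitzer \cite{Landau,Spitzer}. Two-fluid models rest on this picture, whose formal asymptotics are developed in \cite{DLD}.

Rigorous massless electron limits were obtained in \cite{BD,Herda} for linear Fokker--Planck collisions, and in \cite{BGNS} for Boltzmann collisions, under a regularity assumption and without ion-electron collisions. The closest work to ours is that of Flynn and Guo \cite{FG}, who treat the full Landau--Coulomb system. Given a regular solution of the limiting system on $[0,T_0]$, they prove convergence on a short subinterval $[0,\hat T]$. Their electron data are near a Maxwellian in a Gaussian norm. Their ion error is $O(\eps)$ for well-prepared data, and $O(\eps+\delta\sqrt\eps)$ for electron data at distance $\delta$ with the correct total energy. Limiting solutions with large data are constructed in \cite{Flynn}.

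The global results we know of concern fixed masses and a single temperature; see \cite{Guo12,DYZ,CDL}, and \cite{GZ} for the linearized multi-species operator. We know of no earlier proof of the limit beyond a short time, or of the Landau--Spitzer law for this system. This paper gives both.

\subsection{The rescaled Vlasov--Poisson--Landau system}
Let $\Phi(z)=|z|^{-1}(I-z\otimes z/|z|^2)$. For $G:\mathbf R^3\to\mathbf R$ and $\lambda>0$, set
\[
A[G]=\Phi*G,\qquad B[G]=\nabla\cdot A[G]=8\pi\nabla(-\Delta)^{-1}G,\qquad A^\lambda[G](v)=\lambda A[G](\lambda v).
\]
We define $Q^\lambda=Q^\lambda_D+Q^\lambda_T$ and $Q=Q^1$, where
\[
Q^\lambda_D(G,h)=\nabla\cdot(A^\lambda[G]\nabla h),\qquad Q^\lambda_T(G,h)=-\nabla\cdot(B[G](\lambda v)h).
\]
The distributions $F_+(t,x,v)$ of ions and $F_-(t,x,\xi)$ of electrons, with $x\in\mathbf T^3=(\mathbf R/\mathbf Z)^3$, solve
\begin{equation}\label{VPL}
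\begin{aligned}
\{\partial_t+v\cdot\nabla_x-\nabla\phi\cdot\nabla_v\}F_+&=Q(F_+,F_+)+Q^{\eps}(F_-,F_+),\\
\{\eps\partial_t+\xi\cdot\nabla_x+\nabla\phi\cdot\nabla_\xi\}F_-&=Q(F_-,F_-)+Q^{1/\eps}(F_+,F_-),\\
-\Delta\phi&=4\pi(n_+-n_-),
\end{aligned}
\end{equation}
where $n_\pm$ is the velocity integral of $F_\pm$. This is the rescaled system of \cite{FG}, where $Q^\eps$ and $Q^{1/\eps}$ are called $Q^\eps_{-+}$ and $Q^\eps_{+-}$. From now on we write $v$ for both velocities. Both species have mass one. Put $\mathsf K[F]=\frac12\iint|v|^2F$. The masses, the momentum $\iint v(F_++\eps F_-)$ and the energy
\[
\mathscr H=\mathsf K[F_+]+\mathsf K[F_-]+\frac1{8\pi}\|\nabla\phi\|_{L^2}^2
\]
are conserved.

Let $\mu_\gamma(v)=(\gamma/2\pi)^{3/2}e^{-\gamma|v|^2/2}$. In the limit $\eps\to0$, the electrons follow the Maxwell--Boltzmann law $F_-^0=\mu_\beta e^{\beta\phi^0}$, and $(F_+^0,\beta(t),\phi^0)$ solves
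\begin{equation}\label{ion}
\begin{aligned}
&\{\partial_t+v\cdot\nabla_x-\nabla\phi^0\cdot\nabla_v\}F^0_+=Q(F^0_+,F^0_+),\qquad
-\Delta\phi^0=4\pi(n_+^0-e^{\beta\phi^0}),\\
&\frac3{2\beta}+\mathsf K[F_+^0]+\frac1{8\pi}\|\nabla\phi^0\|_{L^2}^2=\mathscr H^0=\text{const}.
\end{aligned}
\end{equation}

\subsection{Main results}
We write $|\cdot|_p$ for the norm of $L^p_v$, and $\|\cdot\|$ for that of $L^2_{x,v}$ or $L^2_x$. Let $\sigma(v)=\jb v^{-3}P_v+\jb v^{-1}P_{v^\perp}$, where $P_v$ and $P_{v^\perp}$ project onto $\mathbf Rv$ and $v^\perp$. Let $\sigma^\lambda(v)=\lambda\sigma(\lambda v)$. For a weight $w$, set
\[
|h|_{w,\lambda}^2=\int w^2\big\{(\sigma+\sigma^\lambda)\nabla_vh\cdot\nabla_vh+\jb v^{-3}h^2\big\}\,dv,\qquad \|h\|_{w,\lambda}^2=\int|h|_{w,\lambda}^2\,dx.
\]
Throughout, $\partial^\alpha$ is a derivative in $x$ with $|\alpha|\le3$. With $w_\alpha=\jb v^{m+r(3-|\alpha|)}$, define
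\[
\|h\|_{X_{m,r}}^2=\sum_\alpha\|w_\alpha\partial^\alpha h\|^2,\qquad \|h\|_{Y^\lambda_{m,r}}^2=\sum_\alpha\|\partial^\alpha h\|_{w_\alpha,\lambda}^2.
\]
We omit $r$ when $r=3$, and $\lambda$ when $\lambda=1$. For large ion distributions we use
\[
\mathfrak E=X_{10,5/3},\quad\mathfrak D=Y_{10,5/3},\quad\mathfrak E'=X_{5,5/3},\quad\mathfrak D'=Y_{5,5/3}.
\]
By Young's inequality on the Fourier side in $x$, the norms $\mathfrak E,\mathfrak E'$ are equivalent to those of \cite{FG}. So are $\mathfrak D,\mathfrak D'$, up to terms controlled by $\mathfrak E,\mathfrak E'$. We fix
\[
\ell\ge8,\qquad\theta\ge4,\qquad k=\ell+3\theta/2.
\]
All constants may depend on $\ell$ and $\theta$.

\begin{theorem}\label{thmA}
Let $M,T_0>0$ be arbitrary. Let $(F_+^0,\beta,\phi^0)$ solve \eqref{ion} on $[0,T_0]$, with $0\le F_+^0\in C_t\mathfrak E\cap L^2_t\mathfrak D$ of mass one, $(\beta,\phi^0)\in C_t(\mathbf R_+\times H^5)$, and
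\[
\sup_{[0,T_0]}\big(\|1/n_+^0\|_{L^\infty}+\|F_+^0\|_{\mathfrak E}+|\ln\beta|\big)\le M.
\]
There are $\delta_0,\eps_0,C>0$, depending only on $M$ and $T_0$, with the following property. Let $0<\eps\le\eps_0$. Let $F_{+,in}\in\mathfrak E$ and $F_{-,in}\in X_k$ be nonnegative, of mass one, and such that
\[
\delta:=\|F_{-,in}-F^0_{-,in}\|_{X_k}\le\delta_0,\qquad
\varsigma:=\|F_{+,in}-F^0_{+,in}\|_{\mathfrak E'}+|\mathscr H-\mathscr H^0|\le\delta_0.
\]

\noindent(i) The system \eqref{VPL} has a unique nonnegative solution in $C_t(\mathfrak E\times X_k)\cap L^2_t(\mathfrak D\times Y_k)$ on all of $[0,T_0]$. Put
\[
\Omega(\eps)^2=\int_0^{T_0}\jb{t/\eps}^{-2}\big(1+\|\nabla_vF_+^0\|_{\mathfrak E'}\big)^2dt,\qquad \mathsf a=\eps+\varsigma+\delta\sqrt\eps\,\Omega(\eps).
\]
Then
\begin{gather}
\|F_+-F_+^0\|_{L^\infty_t\mathfrak E'}+\|F_+-F_+^0\|_{L^2_t\mathfrak D'}\le C\mathsf a,\label{A1}\\
\eps\|F_--F_-^0\|_{L^\infty_tX_k}^2+\|F_--F_-^0\|^2_{L^2_tY_k^{1/\eps}}\le C(\eps\delta^2+\eps^2+\varsigma^2),\label{A2}\\
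\|(F_--F_-^0)(t)\|_{X_\ell}\le C\big(\delta\jb{t/\eps}^{-\theta/2}+\mathsf a\big)\qquad(0\le t\le T_0).\label{A3}
\end{gather}

\noindent(ii) We have $\Omega(\eps)\le C$, and $\Omega(\eps)\to0$ as $\eps\to0$. If also $\|\nabla_{x,v}F^0_{+,in}\|_{\mathfrak E}\le M$, then $\Omega(\eps)\le C\sqrt\eps$, so that $\mathsf a\le C(\eps+\varsigma)$.
\end{theorem}

The second theorem covers all three time scales. The two temperatures need not be close.

\begin{theorem}\label{thmB}
Let $T_+^\circ,T_-^\circ>0$ be arbitrary. There are $\delta_0,\eps_0,C>0$, depending only on $T^\circ_\pm$, with the following property. Let $0<\eps\le\eps_0$. Let $F_{\pm,in}\ge0$ have mass one and zero total momentum, and suppose that
\[
\delta:=\sum_\pm\|F_{\pm,in}-\mu_{1/T^\circ_\pm}\|_{X_k}\le\delta_0.
\]
Then \eqref{VPL} has a unique global solution $0\le F_\pm\in C([0,\infty);X_k)\cap L^2_{loc}([0,\infty);Y_k)$. There is a solution $T^*_\pm(s)$ of the Landau--Spitzer equations
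\begin{equation}\label{LS}
\frac{dT_+^*}{ds}=-\frac{dT_-^*}{ds}=\nu_0\,\frac{T_-^*-T_+^*}{(T_-^*)^{3/2}},\qquad\nu_0=\frac8{3\sqrt{2\pi}},
\end{equation}
depending on $\eps$ and the data, such that $|T_\pm^*(0)-T_\pm^\circ|\le C\delta$ and
\begin{equation}\label{B1}
\sum_\pm\|F_\pm(t)-\mu_{1/T^*_\pm(\eps t)}\|_{X_\ell}\le C\big(\delta\jb t^{-\theta/2}+\eps\big)\qquad\text{for all }t\ge0.
\end{equation}
As $t\to\infty$, both $F_+(t)$ and $F_-(t)$ converge to $\mu_{3/\mathscr H}$ in $X_\ell$.
\end{theorem}

\begin{remark}[Optimality]
Take $F_{\pm,in}=\mu_{1/T^\circ_\pm}$ with $T_+^\circ\ne T_-^\circ$. The solution of \eqref{ion} is stationary, and $\delta=\varsigma=0$. By \eqref{B1},
\[
\|F_+(t)-F_+^0\|_{\mathfrak E'}\ge c\min\{1,\eps t\}-C\eps.
\]
Hence the order $\eps$ in \eqref{A1} cannot be improved, and \eqref{ion} ceases to be valid at times of order $1/\eps$.
\end{remark}

\begin{remark}[Comparison with \cite{FG}]
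Theorem \ref{thmA}(i) makes the same assumptions on the limiting solution as \cite[Theorem 1.1]{FG}, and replaces $\hat T$ by $T_0$. The ill-prepared data considered there have $\varsigma=0$. For them, the ion error $O(\sqrt\eps)$ becomes $o(\sqrt\eps)$, and it becomes $O(\eps)$ under the assumption in (ii). Our electron norms have polynomial weights, in the conclusions as well as the hypotheses. Accordingly the initial layer decays at an arbitrary polynomial rate, rather than at the stretched exponential rate of \cite{FG}. As there, the electrons must start near a Maxwell--Boltzmann state.
\end{remark}

\subsection{Methodology and outline}
The Gaussian norms of \cite{FG} are tied to the initial temperature, so they require $\beta(t)$ to stay near $\beta(0)$. Polynomial weights do not. The stability theory in such weights \cite{GMM,CM,CDL} uses the semigroup of a fixed linearized operator. Here the operator depends on time and contains a large potential and a singular collision term. We use a direct energy estimate instead, with a weight that has three features.

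First, it is the inverse Maxwellian up to a large energy $R$, and a polynomial beyond. The linearized Landau operator is then coercive up to an error that vanishes as $R\to\infty$, while the macroscopic estimates are uniform in $R$. Second, it is a function of the particle energy, so it commutes with the transport operator. As a result, the time derivative of the potential need only be square integrable, which allows infinite time intervals. Third, it depends on the time remaining until a chosen final time. This yields both the decay of the initial layer and the sharp response to a forcing. The decay makes the force exerted by the layer on the ions $O(\eps)$ in $L^1_t$, which improves the rate.

Several ingredients are taken from \cite{FG}: the use of $x$ derivatives only, the matrices $\sigma^\lambda$, the intermediary quantities, the damping of the electron current by the ions, and the control of the mean temperature by energy conservation. Weights that involve the potential and decrease with the number of derivatives go back to \cite{Guo12}; see \cite{CDL} for a polynomial version and \cite{DYZ} for time-dependent weights. The macroscopic functionals are of the type used in \cite{Guo02,DS,CDHMMS}.

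Section \ref{sec:formal} computes the energy exchange between Maxwellians. Section \ref{sec:prelim} contains bounds on the collision operators and the local theory. Sections \ref{sec:ion} and \ref{sec:el} treat the ions and the electrons. Sections \ref{sec:A} and \ref{sec:B} prove the theorems.

\section{Formal analysis}\label{sec:formal}

The identities of this section are exact and will be used later. Inverse temperatures always range over a compact subset of $(0,\infty)$.

By symmetry, $A[\mu_\gamma](z)z=l_\gamma(z)z$ for a radial function $l_\gamma$. Since $\Phi(z)z=0$, we have $B[\mu_\gamma]=\Phi*\nabla\mu_\gamma=-\gamma l_\gamma z$. Since $\nabla\cdot B[G]=-8\pi G$, the divergence theorem shows that $\gamma l_\gamma(z)$ is $8\pi/3$ times the average of $\mu_\gamma$ over the ball of radius $|z|$. Thus
\begin{equation}\label{l}
l_\gamma\sim\jb z^{-3},\qquad\gamma l_\gamma\ge\frac{8\pi}3\mu_\gamma,\qquad l_\gamma(z)=\frac{\nu_0}2\gamma^{1/2}+O(|z|^2).
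\end{equation}
Moreover,
\begin{equation}\label{QM}
\begin{aligned}
Q^\lambda(\mu_{\gamma'},h)&=\nabla\cdot\big(A^\lambda[\mu_{\gamma'}](\nabla h+\gamma'vh)\big),\\
Q^\lambda(\mu_{\gamma'},\mu_\gamma)&=(\gamma'-\gamma)\nabla\cdot\big(\lambda l_{\gamma'}(\lambda v)v\mu_\gamma\big).
\end{aligned}
\end{equation}
Electrons $G$ transfer energy to ions $h$ at the rate
\begin{equation}\label{X}
\mathcal X(G,h):=\int\frac{|v|^2}2Q^\eps(G,h)\,dv=\int\big\{\eps\operatorname{tr}A[G](\eps v)+(1+\eps^2)v\cdot B[G](\eps v)\big\}h\,dv.
\end{equation}
By \eqref{QM} and \eqref{l},
\begin{equation}\label{XM}
\frac23\mathcal X(\mu_{1/T_-},\mu_{1/T_+})=\eps\nu_0\frac{T_--T_+}{T_-^{3/2}}+O(\eps^3|T_--T_+|).
\end{equation}
This gives \eqref{LS} if both species are assumed to be Maxwellian. The difficulty is that a deviation of size $\eps$ from the Maxwellians could contribute at the same order.

\section{Preliminaries}\label{sec:prelim}

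\subsection{Bounds on the collision operators}
We write $[G]=|\jb v^5G|_2$ and $\{G\}=|\jb v^5G|_{H^1_v}$. The corresponding $H^3_x$ norms are $[G]_3$ and $\{G\}_3$. Note that $[G]_3\lesssim\|G\|_{\mathfrak E'}\lesssim\|G\|_{X_\ell}$ and $[G]_3\le\{G\}_3\lesssim\|G\|_{Y_\ell}$.

\begin{lemma}\label{coef}
(i) For $p\in\mathbf R^3$, $|A[G]p\cdot p|\lesssim[G]\,\sigma p\cdot p$. If $G\ge0$, $\int G\ge1/K$ and $[G]\le K$, then $A[G]\ge c_K\sigma$.

\noindent(ii) $|B[G](v)|\lesssim\jb v^{-2}[G]+\jb v^{-5}b(v)$, where $|b|_3\lesssim[G]$. In particular $|B[G]|_2\lesssim[G]$.

\noindent(iii) The supremum and the $C^{1/2}$ seminorm of $B[G]$ are $O(\{G\})$.
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma 3.2]{FG}. For (ii), split the kernel $|z|^{-2}$ at $|z|=1$. Take $b=(|z|^{-2}1_{|z|\le1})*(\jb\cdot^5|G|)$, and use $L^{6/5}*L^2\subset L^3$. For (iii), $B[G]$ is bounded in $W^{1,6}$ by $|G|_{H^1}$.
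\end{proof}

\begin{lemma}\label{tri}
Let $w>0$ be radial and locally Lipschitz, with $|\nabla w|\le N|v|\jb v^{-2}w$. Put $\tilde h=\jb v^{-3/2}wh$. The following hold, with constants depending on $N$.

\noindent(i) For all $\lambda>0$,
\begin{align*}
|\jb{Q_D^\lambda(G,h),w^2h'}|&\lesssim[G]\,|h|_{w,\lambda}|h'|_{w,\lambda},\\
\Big|\jb{Q_D^\lambda(G,h),w^2h}+\int w^2A^\lambda[G]\nabla h\cdot\nabla h\Big|&\lesssim\jb\lambda^{-1/2}[G]\,|\tilde h|_2|h|_{w,\lambda}.
\end{align*}
(ii) For $\lambda\ge1$, and for $\lambda<1$ with constants depending on $\lambda$,
\begin{align*}
|\jb{Q_T^\lambda(G,h),w^2h'}|&\lesssim[G]\,|h|_{\jb vw,1}|h'|_{w,\lambda},\\
|\jb{Q_T^\lambda(G,h),w^2h}|&\lesssim\lambda^{-1/2}[G]\,|\tilde h|_2^{1/2}|h|_{w,1}^{3/2}.
\end{align*}
(iii) For $\lambda\le1$,
\begin{align*}
|\jb{Q_T^\lambda(G,h),w^2h'}|&\lesssim\{G\}\min\big(|\jb v^{3/2}wh|_2|h'|_{w,1},\ |wh|_{H^1}|wh'|_2\big),\\
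|\jb{Q_T^\lambda(G,h),w^2h}|&\lesssim\{G\}\,|wh|_2\big(|wh|_2+|h|_{w,\lambda}\big).
\end{align*}
(iv) For $\lambda\ge1$, $Q^\lambda(G,\mu_\gamma)=\nabla\cdot J$, where $J$ is linear in $G$ and $|\jb v^n(\sigma^\lambda)^{-1/2}J|_2\lesssim_n\lambda^{-1}[G]$ for all $n$.
\end{lemma}

\begin{proof}
We have $\sigma^\lambda v\cdot v=\lambda|v|^2\jb{\lambda v}^{-3}$. Hence, for all $\lambda>0$,
\begin{equation}\label{sw}
\sigma^\lambda\nabla w\cdot\nabla w\lesssim\jb\lambda^{-1}\jb v^{-3}w^2,\qquad\sigma^\lambda\le|v|^{-1}I.
\end{equation}
Thus $|(\sigma+\sigma^\lambda)^{1/2}w^{-1}\nabla(w^2h')|_2\lesssim|h'|_{w,\lambda}$, and (i) follows from Lemma \ref{coef}(i). Note also that $|\tilde h|_{H^1}\lesssim|h|_{w,1}$.

Let $\lambda\ge1$. By Lemma \ref{coef}(ii),
\[
|(\sigma^\lambda)^{-1/2}B[G](\lambda v)|\lesssim\lambda^{-1/2}\big(\jb{\lambda v}^{-1/2}[G]+\jb v^{-3/2}b(\lambda v)\big),\qquad|b(\lambda\cdot)|_3\lesssim\lambda^{-1}[G].
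\]
With $H^1\subset L^6$, this gives the first bound in (ii). It also gives (iv), since $\jb{\lambda v}^{-1/2}\le|\lambda v|^{-1/2}$ and $\sigma^\lambda v\cdot v\le\lambda^{-2}|v|^{-1}$. Next, integration by parts gives
\begin{equation}\label{diag}
\jb{Q_T^\lambda(G,h),w^2h}=\int\Big\{B[G](\lambda v)\cdot\frac{\nabla w}w+4\pi\lambda G(\lambda v)\Big\}w^2h^2.
\end{equation}
The first term is at most $C\lambda^{-1}\int([G]+b(\lambda v))\tilde h^2$. The second is at most $C\lambda^{-1/2}[G]|\tilde h|_4^2$. Interpolation between $L^2$ and $H^1$ completes (ii). For fixed $\lambda<1$ the same argument applies, because $\jb{\lambda v}\sim\jb v$.

Let $\lambda\le1$. The first bound in (iii) follows from Lemma \ref{coef}(iii). For one entry of the minimum we integrate by parts. For the other we expand the divergence and use $|\lambda G(\lambda\cdot)|_3=|G|_3$. In \eqref{diag}, the first term is at most $C\{G\}|wh|_2^2$. The second is at most
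\[
C\lambda|\jb{\lambda v}^{3/4}G(\lambda v)|_6\,|\jb{\lambda v}^{-3/2}wh|_6^{1/2}|wh|_2^{3/2}
\lesssim\lambda^{1/2}\{G\}\big(\lambda^{-1/2}|h|_{w,\lambda}+|wh|_2\big)^{1/2}|wh|_2^{3/2}.\qedhere
\]
\end{proof}

To estimate commutators with $\partial^\alpha$, we use the following consequence of Sobolev embedding. For Hilbert space valued functions $p,q$ on $\mathbf T^3$, and $\alpha'<\alpha$,
\begin{equation}\label{prod}
\big\||\partial^{\alpha-\alpha'}p|\,|\partial^{\alpha'}q|\big\|_{L^2_x}\lesssim\|p\|_{H^3_x}\|q\|_{H_x^{|\alpha|-1}}.
\end{equation}

\subsection{Well-posedness}
Consider the linear equation
\begin{equation}\label{lin}
\{\partial_t+v\cdot\nabla_x+E\cdot\nabla_v\}u=Q(G_1,u)+Q^\lambda(G_2,u)+S,
\end{equation}
where $G_i\ge0$, $\int G_i\,dv\ge1/K$ and $[G_i]_3+\|E\|_{H^3}\le K$ on $[0,T]$. The term with $G_2$ may be absent, in which case we take $\lambda=1$.

All energy identities below are justified as follows. We have $\partial^\alpha u\in L^2_{t,x}H^1_{v,loc}$ and $(\partial_t+v\cdot\nabla_x)\partial^\alpha u\in L^2_{t,x}H^{-1}_{v,loc}$. Mollification in $(t,x)$ gives the chain rule for $(\partial^\alpha u)^2$, and for the square of the negative part of $u$. We test with the squared weight times a radial cutoff $\chi(v/n)^2$, and use \eqref{diag}. The cutoff is then removed by dominated convergence.

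\begin{proposition}\label{linear}
Let $m\ge0$ and $r\ge3/2$. For a solution $u\in L^\infty_tX_{m,r}\cap L^2_tY_{m,r}$ of \eqref{lin}, there is $\mathscr X\sim\|u\|_{X_{m,r}}^2$ such that
\begin{equation}\label{linest}
\frac d{dt}\mathscr X+c\|u\|_{Y^\lambda_{m,r}}^2\le C\Gamma\mathscr X+C\mathscr S,\qquad\mathscr S:=\sum_\alpha|\jb{\partial^\alpha S,w_\alpha^2\partial^\alpha u}|.
\end{equation}
One may take $\Gamma=1$, with constants depending on $K,m,r,\lambda$. If $\lambda\le1$, one may instead take $\Gamma=1+\{G_2\}_3^2$, with constants independent of $\lambda$.

If $S=0$, every datum in $X_{m,r}$ gives a unique solution in $C_tX_{m,r}\cap L^2_tY_{m,r}$. It is nonnegative if the datum is.
\end{proposition}

\begin{proof}
Apply $\partial^\alpha$, test with $w_\alpha^2\partial^\alpha u$, and put $D_\alpha=\|\partial^\alpha u\|_{w_\alpha,\lambda}^2$. By Lemma \ref{coef}(i) and the diagonal bounds of Lemma \ref{tri}, the terms with all derivatives on $u$ contribute at most $-cD_\alpha+C\Gamma\|u\|_{X_{m,r}}^2$.

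For the other terms we use \eqref{prod}, noting that $w_{\alpha'}\ge\jb v^{3/2}w_\alpha$ when $|\alpha'|<|\alpha|$. After an integration by parts in $v$, those with $E$ are at most $C\|u\|_{X_{m,r}}D_\alpha^{1/2}$. The collision terms are covered by the off-diagonal bounds of Lemma \ref{tri}. For $Q_T^\lambda$ we use (ii) or (iii), according to the choice of $\Gamma$. Hence
\[
\frac d{dt}\|w_\alpha\partial^\alpha u\|^2+cD_\alpha\le C\sum_{|\alpha'|<|\alpha|}D_{\alpha'}+C\Gamma\|u\|_{X_{m,r}}^2+2\mathscr S.
\]
Summing with coefficients $\kappa^{|\alpha|}$, for small $\kappa$, gives \eqref{linest}.

For existence, project onto finitely many Fourier modes in $x$, and solve the resulting parabolic system in $|v|<n$ with Dirichlet conditions. The projection commutes with $w_\alpha$ and $\partial^\alpha$. So \eqref{linest} holds uniformly, and we pass to a weak limit. The energy identity makes the norm continuous, and hence the solution. The estimate for $\alpha=0$ gives uniqueness. Applied to the negative part, it gives positivity.
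\end{proof}

The next lemma is a variant of \cite[Theorem 1.1]{Flynn} that needs no regularity in $v$.

\begin{lemma}\label{LWP}
Fix $\eps>0$, $m_\pm\ge7$ and $r_\pm\ge3/2$. Let $X=X_{m_+,r_+}\times X_{m_-,r_-}$, and define $Y$ likewise. Nonnegative data in $X$ with mass one and positive densities give a unique maximal solution $0\le F\in C([0,T^*);X)\cap L^2_{loc}([0,T^*);Y)$ of \eqref{VPL} with positive densities. If $T^*<\infty$, then $\sum_\pm([F_\pm]_3+\|1/n_\pm\|_{L^\infty})$ is unbounded on $[0,T^*)$.
\end{lemma}

\begin{proof}
Consider the complete metric space of pairs $G\ge0$, continuous in time for $[\cdot]_3$, with $\sup_{[0,T]}[G-F_{in}]_3\le\eta$. Fix $\eta$ so small that their densities are bounded below. Let $F$ solve \eqref{VPL} with $G$ in the first argument of each collision operator, and with $\phi$ generated by the mean-free part of the charge of $G$. Up to a change of time scale, both equations have the form \eqref{lin}.

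For $\bar F\in C_c^\infty$, apply \eqref{linest} to $F-\bar F$. For $T\le1$ we get
\[
\|F-\bar F\|_{L^\infty_tX}^2+\|F-\bar F\|_{L^2_tY}^2\le C\|F_{in}-\bar F\|_X^2+C_{\bar F}T,
\]
with $C$ independent of $\bar F$. Choose $\bar F$ near $F_{in}$, and then $T$ small. Then $G\mapsto F$ preserves the space, and $\|F\|_{L^2_tY}$ is as small as we wish.

Let $X',Y'$ be the spaces with $m_\pm$ lowered by $2$. By Lemma \ref{tri}(i),(ii), the difference of two images satisfies \eqref{linest} in $X'$ with
\[
\mathscr S\lesssim[G-G']_3\|F\|_Y\big(\|F-F'\|_{X'}+\|F-F'\|_{Y'}\big).
\]
So the map is a contraction. The same bound and Gr\"onwall's inequality give uniqueness. Finally, suppose the stated quantity is bounded and $T^*<\infty$. Proposition \ref{linear}, with coefficients given by $F$, extends $F$ continuously to $T^*$. We can then restart the solution.
\end{proof}

\section{Estimates on the ion distribution}\label{sec:ion}

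\subsection{Boundedness of the limiting solution}

\begin{lemma}\label{limit}
Under the hypotheses of Theorem \ref{thmA}, $\|\phi^0\|_{L^\infty_tH^5}+\|F_+^0\|_{L^2_t\mathfrak D}\le C$. Moreover, part (ii) of that theorem holds.
\end{lemma}

\begin{proof}
By the maximum principle, $\min n_+^0\le e^{\beta\phi^0}\le\max n_+^0$. Elliptic regularity then bounds $\phi^0$, and Proposition \ref{linear} bounds $F_+^0$. Since $\|\nabla_vF_+^0\|_{\mathfrak E'}\lesssim\|F_+^0\|_{\mathfrak D}$, we get $\Omega\le C$. Dominated convergence gives $\Omega(\eps)\to0$.

Suppose that $\|\nabla_{x,v}F^0_{+,in}\|_{\mathfrak E}\le M$. The function $u=F_+^0-F^0_{+,in}$ solves \eqref{lin} with zero datum, $G_1=F_+^0$, no $G_2$, and
\[
S=(\nabla\phi^0\cdot\nabla_v-v\cdot\nabla_x)F^0_{+,in}+Q(F_+^0,F^0_{+,in}).
\]
For $(m,r)=(7,5/3)$, Lemma \ref{tri} gives $\mathscr S\lesssim\|u\|_{X_{m,r}}+\|u\|_{Y_{m,r}}$. Hence $\int_0^t\|u\|_{Y_{m,r}}^2\lesssim t$, and so $\int_0^t\|\nabla_vF_+^0\|_{\mathfrak E'}^2\lesssim t$. As $\jb{t/\eps}^{-2}$ is decreasing, $\Omega(\eps)^2\lesssim\int_0^\infty\jb{t/\eps}^{-2}dt\lesssim\eps$.
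\end{proof}

\subsection{The intermediary quantities}
As in \cite{FG}, we compare the electrons with a Maxwell--Boltzmann state determined by the actual ions. We give this state the actual total energy. Solvability of the resulting system is studied in \cite{BGNS}; we need smooth dependence. Let
\[
\Psi(\gamma,\psi)=\Big(e^{\gamma\psi}-\frac1{4\pi}\Delta\psi,\ \frac3{2\gamma}+\frac1{8\pi}\|\nabla\psi\|^2\Big).
\]

\begin{lemma}\label{PP}
The map $\Psi$ is a diffeomorphism from $(0,\infty)\times H^4$ onto an open subset of $H^2\times\mathbf R$. For each $K$ there is $\eta>0$ such that $\Psi^{-1}$ is defined, with bounded derivative, on the $\eta$-neighborhood of $\Psi(\{|\ln\gamma|+\|\psi\|_{H^5}\le K\})$.
\end{lemma}

\begin{proof}
Let $(n_i,\mathsf e_i)=\Psi(\gamma_i,\psi_i)$ and $U_i=\gamma_i\psi_i$. Write $U_1-U_2=\frac{\gamma_1+\gamma_2}2(\psi_1-\psi_2)+\frac{\gamma_1-\gamma_2}2(\psi_1+\psi_2)$. Then
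\begin{multline*}
\jb{n_1-n_2,U_1-U_2}-(\gamma_1-\gamma_2)(\mathsf e_1-\mathsf e_2)\\
=\jb{e^{U_1}-e^{U_2},U_1-U_2}+\frac{3(\gamma_1-\gamma_2)^2}{2\gamma_1\gamma_2}+\frac{\gamma_1+\gamma_2}{8\pi}\|\nabla(\psi_1-\psi_2)\|^2.
\end{multline*}
So $\Psi$ is injective. The second order part of this identity shows that $D\Psi$ is injective. Now $D\Psi$ is a compact perturbation of the isomorphism $(\dot\gamma,\dot\psi)\mapsto((1-\Delta/4\pi)\dot\psi,\dot\gamma)$, so it is invertible. The inverse function theorem gives the first claim. The second follows because $H^5\subset H^4$ is compact.
\end{proof}

For a solution of \eqref{VPL}, as long as $(n_+,\mathscr H-\mathsf K[F_+])$ stays in such a neighborhood, we define
\begin{equation}\label{mod}
(\gamma,\psi)=\Psi^{-1}(n_+,\mathscr H-\mathsf K[F_+]),\qquad\mathcal M=\mu_\gamma e^{\gamma\psi},\qquad f=F_--\mathcal M.
\end{equation}
Then $\int e^{\gamma\psi}=1$, so $\iint f=0$. We normalize $\phi$ so that $\varphi=\phi-\psi$ has mean zero. We have $\Delta\varphi=4\pi\int f\,dv$, and $\mathsf K[f]=(\|\nabla\psi\|^2-\|\nabla\phi\|^2)/8\pi$ by the definition of $\mathscr H$. Therefore
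\begin{equation}\label{constraint}
\|\varphi\|_{H^5}\lesssim[f]_3,\qquad\iint\Big(\frac{|v|^2}2-\phi\Big)f=\frac1{8\pi}\|\nabla\varphi\|^2.
\end{equation}
Let $j_+=\int vF_+\,dv$. By the continuity equation and Lemma \ref{PP},
\begin{equation}\label{rate}
\begin{gathered}
\mathsf w:=|\dot\gamma|+\|\partial_t\psi\|_{H^4}\lesssim\|j_+\|_{H^3}+\Big|\frac d{dt}\mathsf K[F_+]\Big|,\\
\frac d{dt}\mathsf K[F_+]=\int\big\{\mathcal X(F_-,F_+)-\nabla\phi\cdot j_+\big\}\,dx.
\end{gathered}
\end{equation}
Finally, \eqref{X} and Lemma \ref{coef} give
\begin{equation}\label{Xbd}
|\mathcal X(G,h)|\lesssim\{G\}[h],\qquad|\mathcal X(\mu_\gamma,h)|\lesssim\eps[h],\qquad|\mathcal X(G,\mu_\gamma)|\lesssim\eps^{1/2}\{G\}.
\end{equation}
The second bound uses $|B[\mu_\gamma](z)|\lesssim|z|$. For the third, $\int v\mu_\gamma=0$ allows us to subtract $B[G](0)$ and use the H\"older bound.

\subsection{Error estimate for the ion distribution}

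\begin{proposition}\label{ionerr}
In the setting of Theorem \ref{thmA}, let a solution exist on $[0,T]\subset[0,T_0]$. Put $u=F_+-F_+^0$ and $\mathsf N=1+\|\nabla_vF_+^0\|_{\mathfrak E'}$. If $\varsigma+\|u\|_{L^\infty_t\mathfrak E'}$ is small enough, then \eqref{mod} is defined and
\begin{equation}\label{close}
|\gamma-\beta|+\|\psi-\phi^0\|_{H^4}\lesssim\varsigma+\|u\|_{\mathfrak E'}.
\end{equation}
If also $\sup_t[f]_3$ is small enough and $\int_0^T\{f\}_3^2\,dt\le1$, then
\begin{equation}\label{ionerrbd}
\|u\|_{L^\infty_t\mathfrak E'}+\|u\|_{L^2_t\mathfrak D'}\lesssim\eps+\varsigma+\int_0^T\{f\}_3\,\mathsf N\,dt.
\end{equation}
The thresholds and constants depend only on $M$ and $T_0$.
\end{proposition}

\begin{proof}
Since $\Psi(\beta,\phi^0)=(n_+^0,\mathscr H^0-\mathsf K[F_+^0])$, Lemmas \ref{limit} and \ref{PP} give \eqref{close}. By smallness, $n_\pm$ are bounded below and $[F_\pm]_3$ are bounded. So $u$ solves \eqref{lin} with $G_1=F_+$, $G_2=F_-$, $\lambda=\eps$, $E=-\nabla\phi$ and $S=S_1+S_2+S_3$, where
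\begin{gather*}
S_1=Q(u,F_+^0)+\nabla(\psi-\phi^0)\cdot\nabla_vF_+^0,\qquad S_2=Q_D^\eps(F_-,F_+^0)+Q_T^\eps(\mathcal M,F_+^0),\\
S_3=Q_T^\eps(f,F_+^0)+\nabla\varphi\cdot\nabla_vF_+^0.
\end{gather*}
We apply \eqref{linest} in $\mathfrak E'$. Let $\mathscr S_i$ be the contribution of $S_i$, and put $\mathsf N_1=1+\|F_+^0\|_{\mathfrak D}\gtrsim\mathsf N$. By \eqref{prod}, at the level $\alpha$ at most $|\alpha|$ derivatives of $F_+^0$ are needed. For these, five extra powers of $\jb v$ are available.

By Lemma \ref{tri}(i),(ii) and \eqref{close},
\[
\mathscr S_1\lesssim\mathsf N_1\|u\|_{\mathfrak E'}\big(\|u\|_{\mathfrak D'}+\|u\|_{\mathfrak E'}+\varsigma\big).
\]
The coefficients in $S_2$ obey $|A^\eps[G]|\lesssim\eps[G]$ and $|B[\mu_\gamma](\eps v)|\lesssim\eps|v|$. An integration by parts gives $\mathscr S_2\lesssim\eps\mathsf N_1\|u\|_{\mathfrak D'}$. In $S_3$ we do not integrate by parts. The second entry of the minimum in Lemma \ref{tri}(iii) gives $\mathscr S_3\lesssim\{f\}_3\mathsf N\|u\|_{\mathfrak E'}$. Altogether,
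\[
\frac d{dt}\mathscr X+c\|u\|_{\mathfrak D'}^2\le C(\mathsf N_1^2+\{f\}_3^2)\mathscr X+C(\eps^2+\varsigma^2)\mathsf N_1^2+C\{f\}_3\mathsf N\mathscr X^{1/2}.
\]
Gr\"onwall's inequality and Lemma \ref{limit} give \eqref{ionerrbd}.
\end{proof}

\section{Estimates on the electron distribution}\label{sec:el}

\subsection{Stability of the Maxwellian}
We state the main estimate so that it also applies to the ions in Theorem \ref{thmB}. Let $\gamma(\tau)$, $\varkappa(\tau)$ and $V(\tau,x)$ be absolutely continuous in $\tau\in[0,\tau_1]$, the last with values in $L^\infty_x$. Set
\[
e^{-\sH}=\mu_\gamma e^{-\gamma V},\qquad\mathcal K=(\varkappa-\Delta/4\pi)^{-1},\qquad L_\gamma f=Q(\mu_\gamma,f)+Q(f,\mu_\gamma),
\]
where $\mathcal K$ acts on functions of mean zero. With $\rho=\int f\,dv$, consider
\begin{equation}\label{model}
\{\partial_\tau+v\cdot\nabla_x-\nabla V\cdot\nabla_v\}f+\gamma e^{-\sH}v\cdot\nabla\mathcal K\rho=\mathsf nL_\gamma f+Q(f,f)+\mathcal Cf+S.
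\end{equation}
Here $\mathsf n=\mathsf n(\tau,x)$, and we assume
\[
\gamma,\ \mathsf n\ge1/K,\qquad\varkappa\ge0,\qquad\gamma,\ \varkappa,\ \|\mathsf n\|_{H^3},\ \|V\|_{H^4}\le K.
\]
The operator $\mathcal C$ is of one of two types.
\begin{itemize}
\item[(a)] $\mathcal Cf=Q^{1/\eps}(G,f)$, where $G\ge0$, $\int G\,dv\ge1/K$ and $[G]_3\le K$. We set $\lambda=1/\eps$ and $z=|\dot\gamma|+|\dot\varkappa|$.
\item[(b)] $\mathcal Cf=Q^\eps(\mathsf n'\mu_{\gamma'}+G',f)+\mathsf F(\tau,x)\cdot\nabla_vf$, where $\mathsf n',\gamma'$ obey the same bounds as $\mathsf n,\gamma$, and $[G']_3\le\delta_*$. We set $\lambda=\eps$ and $z=|\dot\gamma|+|\dot\varkappa|+\{G'\}_3+\|\mathsf F\|_{H^3}$.
\end{itemize}
Let $\|S\|_{\mathfrak S}$ be the infimum, over all decompositions $S=S_0+\nabla_v\cdot S_1$, of
\[
\|\jb v^{k+11}S_0\|_{H^3_xL^2_v}+\|\jb v^{k+11}(\sigma+\sigma^\lambda)^{-1/2}S_1\|_{H^3_xL^2_v}.
\]
Define $s_0=\|S\|_{\mathfrak S}+|\iint(\frac12|v|^2+V)f|$. In case (b), add $|\iint vf|$ to $s_0$.

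\begin{proposition}\label{stab}
There are $\delta_*,\eps_*,C>0$, depending on $K$ but not on $\tau_1$, with the following property. Let $\eps\le\eps_*$, and let $f\in C_\tau X_k\cap L^2_\tau Y_k$ solve \eqref{model}. Put $\Lambda=z+z^2+\|\partial_\tau V\|_{L^\infty}^2$. Assume that, for some $s\in L^2(0,\tau_1)$,
\[
\iint f=0,\qquad[f]_3\le\delta_*,\qquad s_0\le s+\delta_*\{f\}_3,\qquad\int_0^{\tau_1}\Lambda\,d\tau\le K.
\]
Then, for both $(m,\theta')=(k,0)$ and $(m,\theta')=(\ell,\theta)$,
\begin{equation}\label{stabest}
\|f(\tau_1)\|_{X_m}^2+\int_0^{\tau_1}\frac{\|f\|_{Y_m^\lambda}^2}{\jb{\tau_1-\tau}^{\theta'}}\,d\tau\le C\frac{\|f(0)\|_{X_k}^2}{\jb{\tau_1}^{\theta'}}+C\int_0^{\tau_1}\frac{s^2}{\jb{\tau_1-\tau}^{\theta'}}\,d\tau.
\end{equation}
\end{proposition}

\subsection{Setup}
Let $R$ be large and $\kappa\in(0,1]$ small. In the proof of Proposition \ref{stab}, the constants $c$, $C$ and those implicit in $\lesssim$ depend only on $K$. The constants $C_R$ may also depend on $R$. None depends on $\kappa$, $\eps$ or $\tau_1$. Put
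\[
Z=\max\{1,\sH/R\},\qquad\zeta=\kappa(\tau_1-\tau),\qquad m_\alpha=m+9-3|\alpha|,
\]
and define the weights
\begin{equation}\label{W}
W_\alpha^2=e^{\min\{\sH,R\}}\,Z^{m_\alpha}\Big(\frac{1+\zeta}{1+\zeta Z^{-3/2}}\Big)^{\theta'}.
\end{equation}
They are annihilated by $v\cdot\nabla_x-\nabla V\cdot\nabla_v$. Write $W=W_\alpha$ and $\vartheta=\partial_{\sH}\ln W^2$, so that $\nabla_v\ln W=\frac\gamma2\vartheta v$. Then
\begin{equation}\label{vt}
\vartheta=1\quad\text{for }\sH<R,\qquad\frac8{\sH}\le\vartheta\le\frac{k+9}{\sH}\le1\quad\text{for }\sH>R.
\end{equation}
So Lemma \ref{tri} applies to $W$, with $N=C_R$. Since $m_\alpha\ge8$, we also have, uniformly in $R$,
\begin{equation}\label{Winv}
0\le W^{-1}-e^{-\sH/2},\qquad W^{-1}1_{\sH>R}\lesssim e^{-R/4}\jb v^{-8},\qquad W^{-1}\lesssim\jb v^{-8}.
\end{equation}
Up to constants $C_R$, we have $Z\sim\jb v^2$. Hence, up to such constants, $W_\alpha$ is equivalent to a weight independent of $x$, it lies between $\jb v^{m_\alpha}$ and $\jb v^{k+9-3|\alpha|}$, and $W_{\alpha'}$ dominates $\jb v^3W_\alpha$ when $|\alpha'|<|\alpha|$.

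Let $P$ be the orthogonal projection of $L^2_v$ onto the span of $\{1,v_i,|v|^2\}\sqrt{\mu_\gamma}$. Write $|\cdot|_*=|\cdot|_{1,1}$, $f_\alpha=\partial^\alpha f$ and $g_\alpha=W_\alpha f_\alpha$. Set
\begin{gather*}
\mathscr E=\sum_\alpha\|g_\alpha\|^2,\qquad\mathscr D_\alpha=\|g_\alpha\|_{1,\lambda}^2,\qquad\mathscr D_{<\alpha}=\sum_{|\alpha'|<|\alpha|}\mathscr D_{\alpha'},\\
\mathscr M_\alpha=\int|(I-P)g_\alpha|_*^2\,dx+\|(\sigma^\lambda)^{1/2}\nabla_vg_\alpha\|^2.
\end{gather*}
By \eqref{sw}, $\mathscr D_\alpha$ is equivalent to $\|f_\alpha\|^2_{W_\alpha,\lambda}$ up to constants $C_R$. We write $\mathcal O_\alpha$ for any error of the form
\begin{equation}\label{O}
\big\{CR^{-1/2}+C_R(\delta_*+\eps^{1/2}+\kappa)\big\}\mathscr D_\alpha+C_R\big(\mathscr D_{<\alpha}+\Lambda\mathscr E+s_0^2\big).
\end{equation}

With $\rho_\alpha=\partial^\alpha\rho$, differentiating \eqref{model} gives
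\begin{equation}\label{modela}
\{\partial_\tau+v\cdot\nabla_x-\nabla V\cdot\nabla_v\}f_\alpha+\gamma e^{-\sH}v\cdot\nabla\mathcal K\rho_\alpha=\mathsf nL_\gamma f_\alpha+Q(f,f_\alpha)+\mathcal Cf_\alpha+\mathcal R_\alpha.
\end{equation}
Here $\mathcal R_\alpha$ consists of $\partial^\alpha S$ and the terms in which a derivative falls on a coefficient. The first argument of $Q(f,\cdot)$ counts as a coefficient.

\subsection{Preliminary estimates}

\begin{lemma}\label{comm}
Let $\mathsf b_\alpha=\mathscr D_{<\alpha}^{1/2}+z\mathscr E^{1/2}+s_0$. For any test function $h'$ and any fixed polynomial $p(v)$ of degree at most three,
\[
|\jb{\mathcal R_\alpha,W_\alpha^2h'}|\le C_R\mathsf b_\alpha\|h'\|_{W_\alpha,\lambda},\qquad\Big\|\int p\,\mathcal R_\alpha\,dv\Big\|\le C_R\mathsf b_\alpha.
\]
\end{lemma}

\begin{proof}
For $\partial^\alpha S$, the first bound follows from $W_\alpha\le C_R\jb v^{k+9}$. By \eqref{prod}, the other terms are estimated through $f_{\alpha'}$ with $|\alpha'|<|\alpha|$, for which
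\[
\|f_{\alpha'}\|_{\jb v^3W_\alpha,\lambda}^2\le C_R\mathscr D_{<\alpha},\qquad\|\jb v^{3/2}W_\alpha f_{\alpha'}\|^2\le C_R\min\{\mathscr D_{<\alpha},\mathscr E\}.
\]
In the terms with $\nabla V\cdot\nabla_v$, we pair $\jb v^{3/2}W_\alpha\nabla_vf_{\alpha'}$ with $\jb v^{-3/2}W_\alpha h'$. The terms with $\mathcal K$ have Gaussian coefficients. In those with $\mathsf F$ we integrate by parts in $v$. For the collision terms we use the off-diagonal bounds of Lemma \ref{tri}. For $Q^\eps_T$ in case (b), this means the first entry of the minimum in (iii), with $\{\mathsf n'\mu_{\gamma'}+G'\}_3\le C+z$.

For the second bound, take $h'=\chi(x)p/W_\alpha^2$. By \eqref{sw} and \eqref{Winv}, $\|h'\|_{W_\alpha,\lambda}\le C_R\|\chi\|$.
\end{proof}

We use the coercivity of the linearized Landau operator \cite[Lemma 5 and Corollary 1]{Guo02}, see also \cite{DL}. After a rescaling in $v$, it implies
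\begin{equation}\label{Guo}
-\jb{L_\gamma(\sqrt{\mu_\gamma}\,g),g/\sqrt{\mu_\gamma}}\ge c|(I-P)g|_*^2.
\end{equation}
Let $\Pi h$ be the element of the span of $\{1,v_i,|v|^2\}\mu_\gamma$ with the same mass, momentum and energy as $h$. Let $h^\perp=h-\Pi h$.

\begin{lemma}\label{coercive}
Fix $(\tau,x)$, and let $g=Wh$. For $R$ large,
\begin{gather}
-\jb{L_\gamma h,W^2h}\ge c|(I-P)g|_*^2-CR^{-1/2}|g|_*^2,\label{co1}\\
-\jb{Q^\eps(\mu_{\gamma'},h),W^2h}\ge c|(\sigma^\eps)^{1/2}\nabla g|_2^2-C_R\eps|g|_*^2,\label{co2}\\
|\Pi h-e^{-\sH/2}Pg|_2\lesssim e^{-R/4}|g|_*,\qquad|\jb v^6h^\perp|_2\lesssim|(I-P)g|_*+e^{-R/4}|g|_*.\label{co3}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1 (the Fokker--Planck part):} Put $\varpi=\gamma\vartheta/2$ and $a=A^\lambda[\mu_{\gamma'}]$, for any $\lambda>0$. By \eqref{QM} and $\nabla\cdot(\gamma'av)=8\pi\lambda\mu_{\gamma'}(\lambda v)$,
\begin{equation}\label{FP}
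\begin{aligned}
-\jb{Q^\lambda(\mu_{\gamma'},h),W^2h}&=\int a\big(\nabla g+(\gamma'-\varpi)vg\big)\cdot(\nabla g+\varpi vg)\\
&=\int a\nabla g\cdot\nabla g+\lambda\big\{\varpi(\gamma'-\varpi)|v|^2l_{\gamma'}(\lambda v)-4\pi\mu_{\gamma'}(\lambda v)\big\}g^2.
\end{aligned}
\end{equation}
For $\sH>R$, \eqref{vt} gives $\varpi|v|^2\ge4$ and $\varpi\le\gamma'/2$. By \eqref{l}, the bracket is then nonnegative. For $\sH<R$ it is bounded by $C_R$. Taking $\lambda=\eps$ proves \eqref{co2}.

\medskip\noindent\textbf{Step 2 (localization):} We have $Q(h,\mu_\gamma)=A[h]:\nabla^2\mu_\gamma+8\pi h\mu_\gamma$. So \eqref{FP}, with $\lambda=1$ and $\gamma'=\gamma$, gives $-\jb{L_\gamma h,W^2h}=\mathsf q(g)-\mathsf k(g,g)$, where
\begin{align*}
\mathsf q(g)&=\int a\nabla g\cdot\nabla g+\tfrac14\gamma^2\vartheta(2-\vartheta)|v|^2l_\gamma g^2,\\
\mathsf k(g,g')&=\int12\pi\mu_\gamma gg'+Wg'\,A[g/W]:\nabla^2\mu_\gamma.
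\end{align*}
By \eqref{Winv}, $|\mathsf k(g,g')|\lesssim|\jb v^{-3}g|_2|\jb v^{-3}g'|_2$.

Let $\chi,\tilde\chi\ge0$ be fixed smooth functions of $\sH/R$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ for $\sH\le R/2$, and $\chi=0$ for $\sH\ge R$. Their gradients are radial and $O(R^{-1/2})$. Expanding the squares (the IMS localization formula) gives
\[
\mathsf q(g)\ge\mathsf q(\chi g)+\mathsf q(\tilde\chi g)-CR^{-1}|g|_*^2.
\]
On the support of $\tilde\chi$ we have $|v|^2\gtrsim R$ and $\vartheta\gtrsim\jb v^{-2}$. Therefore
\[
|\mathsf k(g,g)-\mathsf k(\chi g,\chi g)|\lesssim R^{-3/4}|g|_*^2,\qquad\mathsf q(\tilde\chi g)\gtrsim|\tilde\chi g|_*^2\gtrsim|(1-\chi)g|_*^2.
\]
The last step uses $1-\chi=\tilde\chi^2/(1+\chi)$. On the support of $\chi$ we have $W=e^{\sH/2}$. So $\mathsf q(\chi g)-\mathsf k(\chi g,\chi g)$ is exactly the left side of \eqref{Guo} for $\chi g$. Since $P$ is bounded for $|\cdot|_*$, \eqref{co1} follows.

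\medskip\noindent\textbf{Step 3 (the projections):} Write $h=e^{-\sH/2}g+(W^{-1}-e^{-\sH/2})g$. We have $\Pi(e^{-\sH/2}g)=e^{-\sH/2}Pg$, and the second term vanishes for $\sH\le R$. So \eqref{co3} follows from \eqref{Winv}.
\end{proof}

\subsection{Energy estimates}
For a function $y(\tau)$, write $\mathrm Dy=(1+\zeta)^{\theta'}\frac d{d\tau}\{(1+\zeta)^{-\theta'}y\}$.

\begin{lemma}\label{energy}
We have $\mathrm D\big(\|g_\alpha\|^2+\gamma\jb{\mathcal K\rho_\alpha,\rho_\alpha}\big)+c\mathscr M_\alpha\le\mathcal O_\alpha$.
\end{lemma}

\begin{proof}
We test \eqref{modela} with $2W_\alpha^2f_\alpha$. The transport terms vanish. By Lemma \ref{comm} and Young's inequality, $\mathcal R_\alpha$ contributes at most $\mathcal O_\alpha$.

\medskip\noindent\textbf{Step 1 (the weight):} We compute
\[
\partial_\tau\ln\frac{W_\alpha^2}{(1+\zeta)^{\theta'}}=\vartheta\,\partial_\tau\sH+\frac{\theta'\kappa Z^{-3/2}}{1+\zeta Z^{-3/2}}
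\le C_R\big(|\dot\gamma|+\|\partial_\tau V\|_{L^\infty}\jb v^{-2}+\kappa\jb v^{-3}\big).
\]
Since $\iint\jb v^{-2}g_\alpha^2\le(\mathscr E\mathscr D_\alpha)^{1/2}$, this contributes at most $\mathcal O_\alpha$.

\medskip\noindent\textbf{Step 2 (the field):} Let $j_\alpha=\int vf_\alpha\,dv$. The function $e^{-\sH}W_\alpha^2$ lies in $[0,1]$ and equals $1$ for $\sH\le R$. By \eqref{Winv}, the field term is $2\gamma\jb{\nabla\mathcal K\rho_\alpha,j_\alpha}+O(e^{-R/4}\mathscr D_\alpha)$. Also $\partial_\tau\rho_\alpha+\nabla\cdot j_\alpha=\int\mathcal R_\alpha\,dv$. So the field term differs from $\mathrm D(\gamma\jb{\mathcal K\rho_\alpha,\rho_\alpha})$ by at most $\mathcal O_\alpha$.

\medskip\noindent\textbf{Step 3 (collisions):} For $\mathsf nL_\gamma$ we use \eqref{co1}. By Lemma \ref{tri}(i),(ii), the term $Q(f,f_\alpha)$ contributes at most $C_R\delta_*\mathscr D_\alpha$. In case (a), the same bounds, Lemma \ref{coef}(i) and \eqref{sw} give
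\[
\jb{\mathcal Cf_\alpha,W_\alpha^2f_\alpha}\le-c\|(\sigma^\lambda)^{1/2}\nabla_vg_\alpha\|^2+C_R\eps^{1/2}\mathscr D_\alpha.
\]
In case (b), \eqref{co2} gives this bound for the Maxwellian part of $\mathcal C$. By Lemma \ref{tri}(i),(iii), the terms with $G'$ and $\mathsf F$ add at most
\[
C_R\big(\delta_*\mathscr D_\alpha+z\mathscr E+z\mathscr E^{1/2}\mathscr D_\alpha^{1/2}\big)\le\mathcal O_\alpha.\qedhere
\]
\end{proof}

\subsection{Macroscopic estimates}

\begin{lemma}\label{macro}
There is a functional with $|\mathscr G_\alpha|\lesssim\|\jb v^{-3/2}g_\alpha\|^2$ such that $\mathrm D\mathscr G_\alpha+c\mathscr D_\alpha\le C\mathscr M_\alpha+\mathcal O_\alpha$.
\end{lemma}

\begin{proof}
We drop the index $\alpha$ from the moments. Let $\rho,j,\mathsf c,\Theta,q$ be the velocity integrals of $f_\alpha$ against
\[
1,\qquad v,\qquad\tfrac\gamma3|v|^2-1,\qquad v\otimes v-\tfrac13|v|^2I,\qquad v(\gamma|v|^2-5).
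\]
Then $\Pi f_\alpha=\{\rho+\gamma j\cdot v+\frac12\mathsf c(\gamma|v|^2-3)\}\mu_\gamma$, while $\Theta$ and $q$ depend only on $f_\alpha^\perp$. Put $\mathsf U=\|(\rho,j,\mathsf c)\|$. By \eqref{co3}, for $R$ large,
\begin{equation}\label{DU}
\mathscr D_\alpha\lesssim\mathscr M_\alpha+\mathsf U^2.
\end{equation}

\medskip\noindent\textbf{Step 1 (the remainders):} Let $\mathsf r$ be the sum of $\|\jb v^6f_\alpha^\perp\|$, of $(|\dot\gamma|+\|\partial_\tau V\|_{L^\infty})\mathscr E^{1/2}$, and of the $L^2_x$ norms of the moments of order at most three of the right side of \eqref{modela}. We claim that
\begin{equation}\label{r}
\mathsf r^2\le C\mathscr M_\alpha+\mathcal O_\alpha.
\end{equation}
The first summand is covered by \eqref{co3}, and the second by the definition of $\Lambda$. We have $L_\gamma f_\alpha=L_\gamma f_\alpha^\perp$. After integration by parts, its moments are $O(\|\jb v^6f_\alpha^\perp\|)$. The moments of $\mathcal R_\alpha$ are covered by Lemma \ref{comm}. Those of $Q(f,f_\alpha)$ are at most $C_R\delta_*\mathscr D_\alpha^{1/2}$, because $|A[f]|_\infty+|B[f]|_2\lesssim[f]$.

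In case (a), let $p$ have degree at most three. By \eqref{sw}, \eqref{Winv} and $|B[G](\cdot/\eps)|_2\lesssim\eps^{3/2}$,
\[
\Big|\int p\,\mathcal Cf_\alpha\,dv\Big|\lesssim|\jb v^4(\sigma^\lambda)^{1/2}\nabla f_\alpha|_2+\eps^{3/2}|\jb v^2f_\alpha|_2\lesssim|(\sigma^\lambda)^{1/2}\nabla g_\alpha|_2+C_R\eps^{1/2}|g_\alpha|_*.
\]
In case (b), we use $|A^\eps[G]|\lesssim\eps[G]$, $|B[\mu_{\gamma'}](\eps v)|\lesssim\eps|v|$ and $|B[G']|+|\mathsf F|\lesssim z$. The moments of $\mathcal Cf_\alpha$ are then at most $C_R(\eps\mathscr D_\alpha^{1/2}+z\mathscr E^{1/2})$. This proves \eqref{r}.

\medskip\noindent\textbf{Step 2 (the moment equations):} Let $\omega=e^{\gamma V}$. Multiplication by $\omega^{\pm1}$ is bounded on $H^{-1}_x$. We take moments of \eqref{modela}, and insert $f_\alpha=\Pi f_\alpha+f_\alpha^\perp$ in the transport terms. With errors measured in $H^{-1}_x$, this gives
\begin{align}
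\partial_\tau\rho+\nabla\cdot j&=O(\mathsf r),\label{m1}\\
\partial_\tau(\omega j)+\nabla(\gamma^{-1}\omega\rho+\mathcal K\rho)+\gamma^{-1}\omega\nabla\mathsf c&=O(\mathsf r),\label{m2}\\
\partial_\tau(\omega\mathsf c)+\tfrac23\nabla\cdot(\omega j)&=O(\mathsf r),\label{m3}\\
\partial_\tau(\omega\Theta)+\gamma^{-1}\mathbb D(\omega j)&=O(\mathsf r),\label{m4}\\
\partial_\tau(\omega q)+5\gamma^{-1}\nabla(\omega\mathsf c)&=O(\mathsf r),\label{m5}
\end{align}
where $\mathbb Dy=\nabla y+\nabla y^T-\frac23(\nabla\cdot y)I$. Write $y^\times$ for the mean-free part of $y$, and $\mathcal By=\nabla(-\Delta)^{-1}y^\times$. By Plancherel's identity, $\jb{\mathbb Dy,\mathcal By}\ge\|y^\times\|^2$. By \eqref{m2}--\eqref{m5}, the functional $\mathscr G^1=\jb{\omega q,\mathcal B(\omega\mathsf c)}+\jb{\omega\Theta,\mathcal B(\omega j)}$ satisfies
\begin{equation}\label{G1}
\dot{\mathscr G}^1+c\|(\omega\mathsf c)^\times\|^2+c\|(\omega j)^\times\|^2\le C\mathsf r(\mathsf r+\mathsf U).
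\end{equation}

\medskip\noindent\textbf{Step 3 (density and mean temperature):} Let $\bar{\mathsf c}=\int\omega\mathsf c\,dx$. Then $\gamma^{-1}\omega\nabla\mathsf c=-\bar{\mathsf c}\nabla V+O(\|(\omega\mathsf c)^\times\|)$ in $H^{-1}_x$. Recall that $\rho$ has mean zero and $\mathcal K\ge0$. By \eqref{m1} and \eqref{m2}, the functional $\mathscr G^2=\jb{\omega j,\mathcal B\rho}$ satisfies
\[
\dot{\mathscr G}^2+c\|\rho\|^2-\bar{\mathsf c}\int V\rho\le C\big(\|j\|^2+\|(\omega\mathsf c)^\times\|^2+\mathsf r^2\big).
\]
Let $\mathsf E=\iint(\frac12|v|^2+V)f_\alpha=\frac3{2\gamma}\int\mathsf c+\int V\rho$. Then
\[
-\bar{\mathsf c}\int V\rho\ge\frac3{2\gamma}\bar{\mathsf c}^2\int\omega^{-1}-C|\bar{\mathsf c}|\big(|\mathsf E|+\|(\omega\mathsf c)^\times\|\big).
\]
Also $\|j\|\lesssim\|(\omega j)^\times\|+|\int j|$. Let $\mathscr G_\alpha=\mathscr G^1+\kappa_0\mathscr G^2$, with $\kappa_0$ small depending only on $K$. By \eqref{G1} and Young's inequality,
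\begin{equation}\label{G}
\dot{\mathscr G}_\alpha+c\mathsf U^2\le C\Big(\mathsf r^2+\mathsf E^2+\Big|\int j\Big|^2\Big).
\end{equation}

\medskip\noindent\textbf{Step 4 (the global moments):} If $\alpha\ne0$, then $\int j=0$ and $|\mathsf E|=|\iint f\,\partial^\alpha V|\lesssim\mathscr D_0^{1/2}$. If $\alpha=0$, then $|\mathsf E|\le s_0$, and in case (b) also $|\int j|\le s_0$.

In case (a), we argue as in \cite{FG}. Write $Pg_0=(a_0+a_1\cdot v+a_2|v|^2)\sqrt{\mu_\gamma}$, so that $P_{v^\perp}\nabla Pg_0=\sqrt{\mu_\gamma}P_{v^\perp}a_1$. On the annulus $1\le|v|\le2$ we have $\sigma^{1/\eps}\gtrsim P_{v^\perp}$ and $\sigma\gtrsim I$. Hence $\|a_1\|^2\lesssim\mathscr M_0$. By \eqref{co3}, $\|j\|^2\lesssim\mathscr M_0+e^{-R/2}\mathscr D_0$.

Finally, $|\mathrm D\mathscr G_\alpha-\dot{\mathscr G}_\alpha|\lesssim\kappa\mathscr D_\alpha$. The lemma follows from \eqref{G}, \eqref{r} and \eqref{DU}.
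\end{proof}

\subsection{Proof of Proposition \ref{stab}}
Choose $\kappa_1$ small, depending only on $K$. By Lemmas \ref{energy} and \ref{macro}, the quantity
\[
\mathscr Y_\alpha=\|g_\alpha\|^2+\gamma\jb{\mathcal K\rho_\alpha,\rho_\alpha}+\kappa_1\mathscr G_\alpha\sim\|g_\alpha\|^2
\]
satisfies $\mathrm D\mathscr Y_\alpha+c\mathscr D_\alpha\le\mathcal O_\alpha$, with $c$ independent of $R$. Fix $R$ large, and then $\kappa,\delta_*,\eps_*$ small, so that the first term of \eqref{O} is absorbed. Constants now depend only on $K$. For $\kappa_2$ small, $\mathscr Y=\sum\kappa_2^{|\alpha|}\mathscr Y_\alpha$ satisfies
\[
\mathrm D\mathscr Y+c\sum_\alpha\mathscr D_\alpha\le C\big(\Lambda\mathscr Y+s^2+\delta_*^2\{f\}_3^2\big).
\]
We decrease $\delta_*$ to absorb the last term, and apply Gr\"onwall's inequality to $(1+\zeta)^{-\theta'}\mathscr Y$. We have $1+\zeta\sim\jb{\tau_1-\tau}$, $\sum\mathscr D_\alpha\gtrsim\|f\|^2_{Y_m^\lambda}$ and $\|f\|_{X_m}^2\lesssim\mathscr Y\lesssim\|f\|_{X_k}^2$. This gives \eqref{stabest}. \qed

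\begin{corollary}\label{el}
Let $(F_+,F_-)$ be a solution from Lemma \ref{LWP} on $[0,T]$, with $F_-\in C_tX_k\cap L^2_tY_k$ and with \eqref{mod} defined. Suppose that $[f]_3\le1$ and
\[
|\ln\gamma|+\|\psi\|_{H^4}+[F_+]_3+\|1/n_+\|_{L^\infty}\le K',\qquad\int_0^T\big(|\dot\gamma|+\eps\mathsf w^2+\eps^{-1}[f]_3^2\big)\,dt\le K'.
\]
Then, in the time $\tau=t/\eps$, the function $f=F_--\mathcal M$ solves \eqref{model} in case (a), with $\int\Lambda\,d\tau\le K$ and $K$ depending only on $K'$. Moreover,
\[
s_0\lesssim\|Q^{1/\eps}(F_+,\mathcal M)\|_{\mathfrak S}+\eps\mathsf w+[f]_3^2.
\]
\end{corollary}

\begin{proof}
Take $V=-\phi$, $\mathsf n=e^{\gamma\psi}$, $\varkappa=0$ and $G=F_+$, so that $\mathcal K\rho=-\varphi$. We have $\{v\cdot\nabla_x+\nabla\phi\cdot\nabla_v\}\mathcal M=\gamma\mathcal Mv\cdot\nabla\mathcal K\rho$. Hence \eqref{model} holds with
\[
S=Q^{1/\eps}(F_+,\mathcal M)-\eps\partial_t\mathcal M+\gamma(e^{\gamma\varphi}-1)\mathcal Mv\cdot\nabla\mathcal K\rho.
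\]
The bound on $s_0$ follows from \eqref{constraint}. Since $\Delta\varphi=4\pi(n_--e^{\gamma\psi})$ and $\eps\partial_tn_-=-\nabla\cdot\int vf\,dv$, we have $\|\partial_\tau V\|_{L^\infty}\lesssim\eps\mathsf w+[f]_3$. This bounds $\int\Lambda\,d\tau$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

Part (ii) was proved in Lemma \ref{limit}. We prove part (i). Constants depend on $M$ and $T_0$.

\medskip\noindent\textbf{Step 1 (bootstrap assumptions):} Let $\delta_1$ be small, and let $\delta_0,\eps_0$ be much smaller. Take the solution from Lemma \ref{LWP}, and put $u=F_+-F_+^0$. Let $T\le T_0$, $T<T^*$, be such that on $[0,T]$
\begin{equation}\label{bootA}
\|u\|_{\mathfrak E'}\le\delta_1,\qquad\|f\|_{X_k}\le\delta_1,\qquad\int_0^T\{f\}_3^2\,dt\le\eps.
\end{equation}
By \eqref{close}, $\|f(0)\|_{X_k}\lesssim\delta+\varsigma$. So \eqref{bootA} holds for small $T$. It implies that $[F_\pm]_3$ and $1/n_\pm$ are bounded, with bounds independent of $\delta_1$.

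\medskip\noindent\textbf{Step 2 (the electrons):} By \eqref{rate} and \eqref{Xbd}, $\mathsf w\lesssim1+\{f\}_3$. So Corollary \ref{el} applies. By Lemma \ref{tri}(iv), $s_0\lesssim\eps+(\eps+\delta_1)\{f\}_3$. Hence Proposition \ref{stab} applies with $s=C\eps$, for every $\tau_1\le T/\eps$. The case $(k,0)$ gives
\begin{equation}\label{A4}
\sup_{[0,T]}\|f\|_{X_k}^2+\frac1\eps\int_0^T\|f\|^2_{Y_k^{1/\eps}}\,dt\lesssim(\delta+\varsigma)^2+\eps.
\end{equation}
Let $I_n=[n\eps,(n+1)\eps]\cap[0,T]$ and $b_n=\int_{I_n}\{f\}_3^2\,dt$. The case $(\ell,\theta)$ gives
\begin{equation}\label{A5}
\|f(t)\|_{X_\ell}\lesssim(\delta+\varsigma)\jb{t/\eps}^{-\theta/2}+\eps,\qquad b_n\lesssim\eps(\delta+\varsigma)^2\jb n^{-\theta}+\eps^3.
\end{equation}
For the second bound, we took $\eps\tau_1$ to be the right endpoint of $I_n$.

\medskip\noindent\textbf{Step 3 (the ions):} There are $O(1/\eps)$ intervals $I_n$, and $\theta\ge4$. By the Cauchy--Schwarz inequality,
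\[
\int_0^T\{f\}_3\mathsf N\,dt\lesssim\sum_n\big\{\sqrt\eps(\delta+\varsigma)\jb n^{-2}+\eps^{3/2}\big\}\|\mathsf N\|_{L^2(I_n)}\lesssim\sqrt\eps(\delta+\varsigma)\Omega(\eps)+\eps\lesssim\mathsf a.
\]
So Proposition \ref{ionerr} gives \eqref{A1} on $[0,T]$.

\medskip\noindent\textbf{Step 4 (closing the bootstrap):} For $\delta_0,\eps_0$ small, \eqref{A1} and \eqref{A4} improve each bound in \eqref{bootA} by a factor of two. By continuity and the criterion in Lemma \ref{LWP}, we have $T^*>T_0$ and may take $T=T_0$. By \eqref{close} and \eqref{sw}, $\mathcal M-F_-^0$ is $O(\mathsf a)$ in both $X_k$ and $Y_k^{1/\eps}$. So \eqref{A2} and \eqref{A3} follow from \eqref{A4} and \eqref{A5}. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Constants now depend only on $T_\pm^\circ$. Take the solution from Lemma \ref{LWP} in $X_k\times X_k$, and set
\[
T_+=\frac1{\gamma_+}=\frac23\mathsf K[F_+],\qquad h=F_+-\mu_{\gamma_+},\qquad\bar T=\frac{\mathscr H}3,\qquad d=T_+-\bar T.
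\]
For a function $y$ on $[0,T]$, put $\mathcal I(y)=\int_0^T\jb{\eps t}^2y^2\,dt$. Then $\int_0^T|y|\,dt\lesssim\eps^{-1/2}\mathcal I(y)^{1/2}$.

\medskip\noindent\textbf{Step 1 (bootstrap assumptions):} Let $T_{\min}=\min T^\circ_\pm$. Let $\delta_1$ be small, and let $\delta_0,\eps_0$ be much smaller. Assume that on $[0,T]$
\begin{equation}\label{bootB}
|d|\le\bar T-\tfrac12T_{\min},\qquad\|h\|_{X_\ell}+\|f\|_{X_\ell}\le\delta_1,\qquad\mathcal I([h]_3)+\eps^{-1}\mathcal I(\{f\}_3)\le\delta_1^2.
\end{equation}
We have $\Psi(1/(\bar T-d),0)=(1,\mathscr H-\mathsf K[F_+])$. By Lemma \ref{PP}, the bounds on $d$ and $h$ ensure that \eqref{mod} is defined, and
\begin{equation}\label{Tm}
\|\psi\|_{H^4}\lesssim[h]_3,\qquad T_-:=\frac1\gamma=\bar T-d-\frac1{12\pi}\|\nabla\psi\|^2.
\end{equation}
In particular $|\gamma-\gamma_+|\lesssim|d|+[h]_3^2$. Initially, $\|h\|_{X_k}+\|f\|_{X_k}\lesssim\delta$ and $|d|\le\bar T-T_{\min}+C\delta$. So \eqref{bootB} holds for small $T$.

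\medskip\noindent\textbf{Step 2 (the temperatures):} Insert $F_-=\mathcal M+f$ and $F_+=\mu_{\gamma_+}+h$ in \eqref{rate}. We use $j_+=\int vh\,dv$ and $\int e^{\gamma\psi}=1$, together with \eqref{XM}, \eqref{Xbd} and \eqref{Tm}. This gives
\begin{equation}\label{ode}
\begin{gathered}
\dot d=-\eps\mathcal F(d)+e,\qquad\mathcal F(d)=\frac{2\nu_0d}{(\bar T-d)^{3/2}},\\
|e|\lesssim[h]_3\big([h]_3+\{f\}_3+\eps\big)+\eps^{1/2}\{f\}_3+\eps^3|d|.
\end{gathered}
\end{equation}
We have $\mathcal F'(d)=\nu_0(2\bar T+d)(\bar T-d)^{-5/2}$, which lies between two positive constants for $|d|\le\bar T-\frac14T_{\min}$. By Young's inequality,
\begin{equation}\label{d2}
\frac d{dt}d^2+2c_1\eps d^2\le C\big([h]_3^2+\{f\}_3^2\big).
\end{equation}
Thus $d^2\le d(0)^2+C\delta_1^2$, which improves the first bound in \eqref{bootB}. Multiplying \eqref{d2} by $(1+c_1\eps t/2)^2$ and integrating, we get
\begin{equation}\label{Id}
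\mathcal I(d)\lesssim\eps^{-1}.
\end{equation}
Next we use \eqref{rate}, \eqref{ode} and the time derivative of \eqref{Tm}. They give $\mathsf w\lesssim[h]_3+|\dot d|$ and $|\dot\gamma|\lesssim|\dot d|+[h]_3\mathsf w$. Hence
\begin{equation}\label{rates}
\mathsf w\lesssim\eps|d|+[h]_3+\{f\}_3,\qquad|\dot\gamma|+|\dot\gamma_+|\lesssim\eps|d|+[h]_3([h]_3+\eps)+\{f\}_3.
\end{equation}
By \eqref{bootB} and \eqref{Id}, we conclude that, uniformly in $T$,
\begin{equation}\label{gron}
\int_0^T\big(|\dot\gamma|+|\dot\gamma_+|+|\dot\gamma_+|^2+\mathsf w^2+\{f\}_3+\eps^{-1}\{f\}_3^2\big)\,dt\lesssim1.
\end{equation}

\medskip\noindent\textbf{Step 3 (the electrons):} By \eqref{gron}, Corollary \ref{el} applies. By \eqref{QM}, $Q^{1/\eps}(\mu_{\gamma_+},\mu_\gamma)$ is the divergence of a field bounded by $C|\gamma-\gamma_+|\jb{v/\eps}^{-2}\mu_\gamma$. Its $\mathfrak S$ norm is therefore $O(\eps^{3/2}|\gamma-\gamma_+|)$. For $Q^{1/\eps}(h,\mathcal M)$ we use Lemma \ref{tri}(iv). With \eqref{rates}, this gives
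\[
s_0\lesssim\eps^{3/2}|d|+\eps[h]_3+(\eps+\delta_1)\{f\}_3.
\]
So Proposition \ref{stab} applies with $s=C(\eps^{3/2}|d|+\eps[h]_3)$. Note that $s\lesssim\eps$ and $\mathcal I(s)\lesssim\eps^2$. With $I_n$ and $b_n$ as in Section \ref{sec:A}, we obtain
\begin{equation}\label{B2}
\|f(t)\|_{X_\ell}\lesssim\delta\jb{t/\eps}^{-\theta/2}+\eps,\qquad b_n\lesssim\eps\delta^2\jb n^{-\theta}+b_n',
\end{equation}
where
\[
b_n'=\sum_{n'\le n}\jb{n-n'}^{-\theta}\int_{I_{n'}}s^2\,dt\lesssim\eps^3.
\]
Let $p_n=\jb{\eps^2n}^2$, which is comparable to $\jb{\eps t}^2$ on $I_n$. Since $p_n\lesssim\jb{n-n'}^2p_{n'}$ and $\theta\ge4$, we have $\sum p_nb_n'\lesssim\mathcal I(s)\lesssim\eps^2$. Also $\sum\eps/p_n\lesssim1/\eps$. Therefore
\begin{equation}\label{B3}
\mathcal I(\{f\}_3)\lesssim\eps\delta^2+\eps^2,\qquad\int_0^T\{f\}_3\,dt\le\sum_n\sqrt{\eps b_n}\lesssim\eps\delta+\eps^{1/2}.
\end{equation}

\medskip\noindent\textbf{Step 4 (the ions):} The function $h$ solves \eqref{model} in case (b), with $\tau=t$ and inverse temperature $\gamma_+$. The other data are
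\[
V=\psi,\quad\mathsf n=1,\quad\varkappa=\gamma,\quad\mathsf n'\mu_{\gamma'}=\mathcal M,\quad G'=f,\quad\mathsf F=\nabla\varphi.
\]
With $\rho_+=\int h\,dv$, the source is
\[
S=Q^\eps(F_-,\mu_{\gamma_+})-\partial_t\mu_{\gamma_+}+\gamma_+\mu_{\gamma_+}v\cdot\big(e^{-\gamma_+\psi}\nabla\mathcal K\rho_+-\nabla\phi\big).
\]
By \eqref{gron}, $\int\Lambda\lesssim1$. Since $(\gamma-\Delta/4\pi)\psi=\rho_+-(e^{\gamma\psi}-1-\gamma\psi)$, the last term of $S$ is $O([h]_3^2+[f]_3)$ in $\mathfrak S$. The first is $O(\eps|\gamma-\gamma_+|+\{f\}_3)$, by \eqref{QM} and Lemma \ref{coef}. Also $\iint h=\mathsf K[h]=0$, and conservation of momentum gives $\iint vh=-\eps\iint vf$. With \eqref{rates}, we get
\[
s_0\lesssim\eps|d|+\{f\}_3+(\eps+\delta_1)[h]_3.
\]
Proposition \ref{stab} now gives
\begin{equation}\label{B4}
\|h(t)\|_{X_\ell}^2\lesssim\delta^2\jb t^{-\theta}+\int_0^t\jb{t-t'}^{-\theta}\big(\eps^2d^2+\{f\}_3^2\big)\,dt'.
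\end{equation}
Integrate this against $\jb{\eps t}^2\lesssim\jb{t-t'}^2\jb{\eps t'}^2$, and use \eqref{Id} and \eqref{B3}. This gives the first bound below. For the second, \eqref{B2} gives $b_n\lesssim\eps(\delta^2\jb{n\eps}^{-\theta}+\eps^2)$, and we use $\jb\cdot^{-\theta}*\jb\cdot^{-\theta}\lesssim\jb\cdot^{-\theta}$:
\begin{equation}\label{B5}
\mathcal I([h]_3)\lesssim\delta^2+\eps,\qquad\|h(t)\|_{X_\ell}\lesssim\delta\jb t^{-\theta/2}+\eps.
\end{equation}

\medskip\noindent\textbf{Step 5 (closing the bootstrap):} For $\delta_0,\eps_0$ small, \eqref{B2}, \eqref{B3} and \eqref{B5} improve the remaining bounds in \eqref{bootB}. By Lemma \ref{LWP} the solution is global, and all the estimates hold with $T=\infty$.

The squared sources in Steps 3 and 4 are integrable on $[0,\infty)$, as is the right side of \eqref{d2}. By \eqref{stabest}, \eqref{d2} and dominated convergence, $\|f\|_{X_\ell}$, $\|h\|_{X_\ell}$ and $d$ tend to zero. With \eqref{Tm}, this gives $F_\pm(t)\to\mu_{1/\bar T}$.

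\medskip\noindent\textbf{Step 6 (the Landau--Spitzer law):} By \eqref{ode} and \eqref{B5},
\[
|e|\lesssim\delta^2\jb t^{-\theta}+\eps^2+\big(\{f\}_3^2+\eps^{1/2}\{f\}_3\big).
\]
By \eqref{B3}, we can therefore split $e=e_1+e_2+e_3$ with
\[
|e_1|\lesssim\delta^2\jb t^{-\theta},\qquad|e_2|\lesssim\eps^2,\qquad\int_0^\infty|e_3|\,dt\lesssim\eps.
\]
The function $\tilde d(t)=d(t)+\int_t^\infty e_1$ satisfies $|\tilde d|\le\bar T-\frac14T_{\min}$ and
\[
\dot{\tilde d}=-\eps\mathcal F(\tilde d)+O(\eps\delta^2\jb t^{1-\theta})+e_2+e_3.
\]
Let $d_*$ solve $d_*'=-\mathcal F(d_*)$ with $d_*(0)=\tilde d(0)$. Then $|d_*|$ is nonincreasing. The pair $T_\pm^*=\bar T\pm d_*$ solves \eqref{LS}, and $|T^*_\pm(0)-T^\circ_\pm|\lesssim\delta$. Since $\mathcal F'\ge c$,
\[
|\tilde d(t)-d_*(\eps t)|\lesssim\int_0^te^{-c\eps(t-t')}\big(\eps\delta^2\jb{t'}^{1-\theta}+\eps^2+|e_3|\big)\,dt'\lesssim\eps.
\]
Hence $|d(t)-d_*(\eps t)|\lesssim\delta^2\jb t^{1-\theta}+\eps$. Together with \eqref{Tm}, \eqref{B2} and \eqref{B5}, this proves \eqref{B1}. \qed

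\begin{thebibliography}{99}

\bibitem{BGNS} C.~Bardos, F.~Golse, T.~T. Nguyen, and R.~Sentis. The Maxwell--Boltzmann approximation for ion kinetic modeling. \emph{Physica D}, 376--377:94--107, 2018.

\bibitem{BD} F.~Bouchut and J.~Dolbeault. On long time asymptotics of the Vlasov--Fokker--Planck equation and of the Vlasov--Poisson--Fokker--Planck system with Coulombic and Newtonian potentials. \emph{Differential Integral Equations}, 8:487--514, 1995.

\bibitem{CDL} C.~Cao, D.~Deng, and X.~Li. The Vlasov--Poisson--Boltzmann/Landau system with polynomial perturbation near Maxwellian. arXiv:2111.05569.

\bibitem{CDHMMS} K.~Carrapatoso, J.~Dolbeault, F.~H\'erau, S.~Mischler, C.~Mouhot, and C.~Schmeiser. Special macroscopic modes and hypocoercivity. arXiv:2105.04855.

\bibitem{CM} K.~Carrapatoso and S.~Mischler. Landau equation for very soft and Coulomb potentials near Maxwellians. \emph{Ann. PDE}, 3, 2017.

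\bibitem{DL} P.~Degond and M.~Lemou. Dispersion relations for the linearized Fokker--Planck equation. \emph{Arch. Ration. Mech. Anal.}, 138:137--167, 1997.

\bibitem{DLD} P.~Degond and B.~Lucquin-Desreux. The asymptotics of collision operators for two species of particles of disparate masses. \emph{Math. Models Methods Appl. Sci.}, 6:405--436, 1996.

\bibitem{DS} R.~Duan and R.~M. Strain. Optimal time decay of the Vlasov--Poisson--Boltzmann system in $\mathbf R^3$. \emph{Arch. Ration. Mech. Anal.}, 199:291--328, 2011.

\bibitem{DYZ} R.~Duan, T.~Yang, and H.~Zhao. Global solutions to the Vlasov--Poisson--Landau system. arXiv:1112.3261.

\bibitem{Flynn} P.~Flynn. Local well-posedness of the Vlasov--Poisson--Landau system and related models. arXiv:2310.00777.

\bibitem{FG} P.~Flynn and Y.~Guo. The massless electron limit of the Vlasov--Poisson--Landau system. \emph{Comm. Math. Phys.}, 405, 2024. Statements are quoted from arXiv:2301.00919.

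\bibitem{GMM} M.~P. Gualdani, S.~Mischler, and C.~Mouhot. Factorization of non-symmetric operators and exponential $H$-theorem. \emph{M\'em. Soc. Math. Fr.}, 153, 2017.

\bibitem{GZ} M.~P. Gualdani and N.~Zamponi. Spectral gap and exponential convergence to equilibrium for a multi-species Landau system. arXiv:1602.07135.

\bibitem{Guo02} Y.~Guo. The Landau equation in a periodic box. \emph{Comm. Math. Phys.}, 231:391--434, 2002.

\bibitem{Guo12} Y.~Guo. The Vlasov--Poisson--Landau system in a periodic box. \emph{J. Amer. Math. Soc.}, 25:759--812, 2012.

\bibitem{Herda} M.~Herda. On massless electron limit for a multispecies kinetic system with external magnetic field. \emph{J. Differential Equations}, 260:7861--7891, 2016.

\bibitem{Landau} L.~D. Landau. Die kinetische Gleichung f\"ur den Fall Coulombscher Wechselwirkung. \emph{Phys. Z. Sowjetunion}, 10:154--164, 1936.

\bibitem{Spitzer} L.~Spitzer. \emph{Physics of Fully Ionized Gases}. Interscience, New York, 1956.

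\end{thebibliography}
\end{document}
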